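# Geometric towers and time fractals for any number of bosons in a trapped ion chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove discrete scale invariance for any number $N$ of hardcore bosons, one of them pinned, on a chain with hopping $1/r^{\alpha}$ and attraction $1/r^{\alpha-1}$, where $1<\alpha<3$. The proof applies whenever the lowest breakup threshold is the loss of a single boson. We show that this holds for all $N$ above an explicit coupling. In each parity sector we find the exact critical coupling. At or below it there are finitely many levels under the threshold. Above it the binding energies are asymptotic to a geometric sequence whose ratio depends on $N$, and the wave functions converge to an explicit universal profile. We also show that the response to a weak pulse converges under rescaling to a time fractal. For a uniform pulse and $2<\alpha<3$, its graph has box dimension $2-1/(\alpha-1)$.

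---

In this work we determine the shallow spectrum and the long-time response of the trapped ion model of Lee *et al.* [1]. Those authors obtained a geometric tower of two-boson states from a continuum approximation and checked it numerically. They argued heuristically that the scale factor should change with each added boson, and they left the many-body problem for future work. Here we treat the full lattice Hamiltonian, including the hardcore constraint, exchange, and polarization of the bound cluster.

Geometric spectra go back to the inverse square potential [2] and the Efimov effect [3], and they also occur for higher-order dispersion relations [4]. In long-range spin chains they have recently been predicted for three resonant magnons [5,6] and for pairs of domain walls [7]. Rigorous results include level counting for inverse square tails in the continuum and with nearest-neighbor hopping [8], and limiting energy ratios in a Born–Oppenheimer model [9]. For fractional kinetic energies, sharp Hardy inequalities are known in the continuum [10] and on the lattice [11]. Gao, Zhai and Shi [12] related the dynamics of one particle in an inverse square potential to the Weierstrass function, neglecting scattering states. To our knowledge, neither the geometric law nor a fractal limit has been proved for the model of Ref. [1], even for two bosons.

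We use lattice units with $J_0=-1$ and $V_0=-v<0$ in the notation of Ref. [1], and we write $s=\alpha-1\in(0,2)$ and $\zeta=\zeta(\alpha)$. One boson is immobilized at the origin. The other $N-1$ are governed by

$$
H_N=2\zeta\sum_x n_x-\sum_{x\ne y}\frac{b_x^\dagger b_y}{|x-y|^{\alpha}}-\frac v2\sum_{x\ne y}\frac{n_xn_y}{|x-y|^{s}}-v\sum_x\frac{n_x}{|x|^{s}}, \tag{1}
$$

where $b_x$ is a hardcore annihilation operator, $n_x=b_x^\dagger b_x$, and the sums run over nonzero integers.

Let $E_N$ be the bottom of the spectrum of $H_N$. Let $F_l$ be the same quantity for $l$ bosons on the whole chain with none pinned, so that $E_1=F_1=0$. Since the mobile bosons attract each other, they could escape as a bound group. We need the loss of a single boson to be the cheapest breakup,

$$
E_{N-1}<E_{N-l}+F_l\qquad(2\le l\le N-1). \tag{2}
$$

For $N=2$ there is nothing to check.

**Result 1.** *Condition (2) holds for $N=3$ whenever $E_2<0$. It holds for every $N$ if*

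$$
v>v_*=2^{s}(6\zeta-4). \tag{3}
$$

At $\alpha=2$ we have $v_*=2\pi^2-8\approx11.74$. This covers both couplings studied in Ref. [1], namely $v=30$ and $v\approx14.24$.

Under condition (2), $H_{N-1}$ has a unique normalized ground state $\Omega$. A distant boson is attracted to this cluster with strength $g=(N-1)v$. For even $(+)$ and odd $(-)$ parity and real $k$, define

$$
\Psi_\pm(k)=2^s c\left|\frac{\Gamma(\nu_\pm+s/4+ik/2)}{\Gamma(\nu_\pm-s/4+ik/2)}\right|^2,\qquad c=\frac{\pi}{\Gamma(\alpha)\sin(\pi s/2)}, \tag{4}
$$

with $\nu_+=1/4$ and $\nu_-=3/4$. These are the functions that appear in the sharp Hardy inequalities [10]. They increase to infinity on $k\ge0$. When $g>\Psi_\pm(0)$ we define $\delta_\pm>0$ and the scale factors by

$$
\Psi_\pm(\delta_\pm)=(N-1)v,\qquad \lambda_\pm=e^{\pi/\delta_\pm},\qquad \Lambda_\pm=\lambda_\pm^{s}. \tag{5}
$$

**Result 2.** *Assume (2). The essential spectrum of $H_N$ begins at $E_{N-1}$. If $g\le\Psi_\pm(0)$, there are finitely many levels of parity $\pm$ below $E_{N-1}$. If $g>\Psi_\pm(0)$, there are infinitely many. Their binding energies $\varepsilon_0\ge\varepsilon_1\ge\cdots$, listed with multiplicity, obey*

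$$
\lim_{n\to\infty}\Lambda_\pm^{\,n}\,\varepsilon_n\in(0,\infty). \tag{6}
$$

*With $R_n=\varepsilon_n^{-1/s}$ and a suitable choice of signs, the normalized eigenvectors obey*

$$
\Big\|\psi_n-R_n^{-1/2}\sum_x\phi(x/R_n)\,b_x^\dagger\Omega\Big\|\to0, \tag{7}
$$

*where $\phi$ is given by Eq. (S10) and depends only on $\alpha$, $g$ and the parity.*

This establishes the heterogeneous scaling proposed in Ref. [1] at the lowest threshold. For example, at $\alpha=2$ we have $\Psi_+=\pi k\tanh(\pi k/2)$ and $\Psi_-=\pi k\coth(\pi k/2)$. For $v=30$, Eq. (5) gives $\lambda_\pm\approx1.390$, $1.179$ and $1.116$ for $N=2,3,4$.

Result 2 also corrects two statements in Ref. [1]. First, attraction alone does not guarantee a tower. The critical coupling vanishes only for even parity at $\alpha=2$, where the odd tower requires $g>2$. Second, the energy ratio is $\lambda_\pm^{\alpha-1}$, which equals $\lambda_\pm$ only at $\alpha=2$.

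We next consider time fractals. Since $H_N$ is bounded, its amplitudes are analytic in time, and a fractal can appear only in a scaling limit. We use the interference sequence of Ref. [1], but we replace its engineered superposition of bound states by a simple pulse. Let

$$
S^L(x)=|x|^{-a}\vartheta(x/L),\qquad U=\prod_{x\neq0}e^{-i\epsilon S^L(x)\sigma^y_x},
$$

where $\vartheta$ is smooth, even, supported in $[-1,1]$, and equal to one near zero. With $H$ the operator (1) on all particle numbers, the return probability is

$$
|\langle\Omega,U^\dagger e^{-iHt}U\Omega\rangle|^2=1-2\epsilon^2B_L(t)+O(\epsilon^3).
$$

**Result 3.** *Assume (2) and $g>\Psi_+(0)$, and choose $a$ so that $\gamma=(1-2a)/s\in(0,1)$. Then $B=\lim_{L\to\infty}B_L$ exists. Along the even tower,*

$$
\varepsilon_n^{\gamma}B(t/\varepsilon_n)\to W(t)=w_0\sum_{j\in\mathbb Z}\frac{1-\cos(\Lambda_+^jt)}{\Lambda_+^{j\gamma}}+\int_0^\infty(1-\cos Et)\,d\sigma(E) \tag{8}
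$$

*uniformly on bounded intervals. Here $w_0=(\int|x|^{-a}\phi\,dx)^2>0$ and $\sigma$ is a nonnegative measure. The limit satisfies $W(\Lambda_+t)=\Lambda_+^\gamma W(t)$, and its graph over every bounded interval has box dimension $2-\gamma$.*

The sum in Eq. (8) is the Weierstrass–Mandelbrot function [13], and the integral retains all states above threshold. For $2<\alpha<3$ we may take $a=0$, which is a uniform pulse. The dimension is then

$$
D=2-\frac1{\alpha-1}, \tag{9}
$$

independent of $N$ and $v$. As $\alpha\to3$ it approaches the value $3/2$ of Ref. [12].

Several questions remain open. We have not decided condition (2) for $N\ge4$ and $v\le v_*$, and we have not treated resonances below excited thresholds. We also do not compute the constant in Eq. (6) or the rate of convergence, which would be needed to estimate the chain length for an experiment.

# Supplemental Material

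Fix $0<\eta<\frac14\min(s,2-s)$ with $s-\eta\ne1$, and set $\theta=s+\eta$ and $\kappa=\alpha/2$. Constants $C$ may depend on $\alpha$, $v$ and $N$. We take wave functions to be real, except for the power functions $e_k$ below. We use standard forms of cluster localization, the Combes–Thomas argument and the Birman–Schwinger principle [14].

### Ordering of thresholds

Adding a slow, distant boson shows that $E_{l+1}\le E_l$ and $F_{l+1}\le F_l$. To prove Result 1 we must show

$$
E_{k+l-1}<E_k+F_l\qquad(k\ge1,\ l\ge2). \tag{S1}
$$

Take $k=1$ first, and suppose $E_2<0$, so that $E_l<0$. Label the $l$ unpinned bosons. Dropping the nonnegative kinetic energy of the first gives $F_l\ge E_l$.

If equality held, that kinetic energy would tend to zero along a minimizing sequence, and so would the lattice gradient in $x_1$. The wave function vanishes at $x_1=x_2$, so the probability of any bounded separation would tend to zero. The potential energy would then tend to zero, giving $F_l\ge0>E_l$, a contradiction. This settles $N=3$. It also settles $k=1$ for $v>v_*$, since $E_2\le2\zeta-v<0$.

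Now let $k\ge2$ and $v>v_*$. From $\zeta\ge1/s+1/2$ we get $6\zeta-4\ge4/s$, and therefore

$$
2^{-s}v\ge1/s,\qquad v(1-2^{-s})\ge4\ln2>2 .
$$

In the pinned $k$-boson system, let $G$ be the distance between the two rightmost bosons, counting the pinned one. Let $d_i$ be the distances of the remaining bosons from the second rightmost, and put $P=\sum_i(d_i+1)^{-s}$. Allowing for blocked sites, the total amplitude of hops that change the two rightmost positions is at most

$$
4\zeta-2G^{-\alpha}+\sum_i\Big(\sum_{d>d_i}d^{-\alpha}-d_i^{-\alpha}\Big)\le4\zeta-2G^{-\alpha}+P/s .
$$

Since $2|\Phi(X)\Phi(Y)|\le\Phi(X)^2+\Phi(Y)^2$, deleting these hops and subtracting this quantity gives a lower bound on $H_k$. The lower bound is block diagonal in the two rightmost positions.

In each block, close the gap to $G=1$ by moving whichever side does not contain the pinned boson. This lowers the potential energy by at least $v(1-G^{-s})$. Also $2G^{-\alpha}+v(1-G^{-s})\ge2$ for every $G\geq 1$. Hence, for any $\epsilon>0$, there is a state whose two rightmost bosons occupy fixed adjacent sites and for which

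$$
\langle H_k\rangle\le E_k+\epsilon+4\zeta-2+\langle P\rangle/s .
$$

Construct the same kind of state at the left end of the unpinned $l$-boson system, with $P'$ in place of $P$.

Join the two states by identifying their end bosons. This saves one on-site energy $2\zeta$, and hops across the shared site have zero expectation. Two bosons at distances $d,d'\ge1$ on opposite sides of that site attract with strength $v(d+d')^{-s}\ge v(2dd')^{-s}$. Letting $\epsilon\to0$ in

$$
\begin{aligned}
E_{k+l-1}-E_k-F_l&\le2\epsilon+6\zeta-4+\frac{\langle P\rangle+\langle P'\rangle}{s}-2^{-s}v(1+\langle P\rangle)(1+\langle P'\rangle)\\
&\le2\epsilon-2^{-s}(v-v_*)
\end{aligned}
$$

proves Eq. (S1) and Result 1. From here on we assume condition (2).

### Effective Hamiltonian

*Existence of the cluster.* Let $\Phi$ be normalized and vanish on all configurations contained in $[-2L^2,2L^2]$. One of the shells $jL<|x|\le(j+1)L$, with $1\le j\le L$, has mean occupation at most $N/L$. Deleting the configurations that meet this shell changes $\Phi$ by $O(L^{-1/2})$. Deleting the couplings across it changes $H_N$ by $O(L^{-s})$.

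The energy then splits according to the number $l\ge1$ of bosons outside the shell, and each part is bounded below by $E_{N-l}+F_l$. Thus

$$
\inf\sigma_{\rm ess}(H_N)\ge\min_{l\ge1}(E_{N-l}+F_l).
$$

By condition (2) the right side equals $E_{N-1}$. The same bound for $H_{N-1}$, together with $F_l\ge F_{l+1}$, shows that $E_{N-1}$ is an isolated eigenvalue of $H_{N-1}$. By the Perron–Frobenius theorem its eigenvector $\Omega$ is unique, positive and even. For $N=2$, $\Omega$ is the state with no mobile bosons.

Set

$$
A=H_N-E_{N-1},\qquad \mathcal Ju=\sum_xu(x)b_x^\dagger\Omega .
$$

We claim that for some $\Delta>0$ and some $L$,

$$
\langle\xi,A\xi\rangle\ge\Delta\|\xi\|^2 \tag{S2}
$$

whenever $\mathcal J^*\xi=0$ and $\xi$ vanishes on configurations contained in $[-2L^2,2L^2]$.

To see this, normalize $\xi$ and repeat the shell argument. The parts with $l\ge2$ have a gap by condition (2). The part with $l=1$ has the gap of $H_{N-1}$, except for its component with the inner bosons in the state $\Omega$. Let $\Omega^{\rm in}$ be the restriction of $\Omega$ to inner configurations. Since $\langle\Omega,b_x\xi\rangle=0$, that component has squared norm at most

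$$
\sum_x|\langle\Omega^{\rm in}-\Omega,b_x\xi\rangle|^2\le N\|\Omega^{\rm in}-\Omega\|^2 .
$$

This tends to zero as $L\to\infty$, which proves Eq. (S2).

*Decay of the cluster.* For a configuration $X$, let $\rho(X)=\max_{x\in X}|x|$ and $w=(L+\rho)^\theta$. Consider the matrix element of $wH_{N-1}w^{-1}-H_{N-1}$ for a hop $y\to x$ of length $d$.

If the hop at most doubles $L+\rho$, the element is bounded by $Cd^{-\alpha}\min(1,d/L)$, whose sum over $d$ tends to zero as $L\to\infty$. Otherwise $|x|>L+2|y|$, and the element is bounded by $C|x|^{\eta-1}|y|^{-\theta}$. The Hilbert–Schmidt norm of this one-body kernel also tends to zero, because

$$
\sum_{|y|<|x|}|x|^{2\eta-2}|y|^{-2\theta}\le\sum_{|y|<|x|}|x|^{2\eta-2}|y|^{-4\eta}\le C\sum_x|x|^{-1-2\eta}<\infty .
$$

For large $L$, the operator $wH_{N-1}w^{-1}-z$ is therefore invertible on a small circle around $E_{N-1}$. Integrating the resolvent around this circle and applying it to a basis vector gives

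$$
\|\rho^\theta\Omega\|<\infty,\qquad \sum_x|x|^{2\theta}\|n_x\Omega\|^2<\infty . \tag{S3}
$$

*The outer boson.* On functions with $u(0)=0$, define for $x\neq0$

$$
(hu)(x)=(\omega u)(x)-g|x|^{-s}u(x),\qquad (\omega u)(x)=\sum_{d\ge1}\frac{2u(x)-u(x+d)-u(x-d)}{d^\alpha}.
$$

The one-boson case of the preceding estimate, after taking adjoints, shows that $|x|^{-\theta}h|x|^\theta$ is bounded.

Using $[b_x,b_x^\dagger]=1-2n_x$, we find the exact identity $A\mathcal J=\mathcal Jh+\mathcal R$, where

$$
\mathcal Ru=\sum_{x\ne y}u(x)\Big[\frac{2\,b_y^\dagger n_x}{|x-y|^\alpha}-v\big(|x-y|^{-s}-|x|^{-s}\big)b_x^\dagger n_y\Big]\Omega .
$$

The first term has norm at most $4\zeta\sum_x|u(x)|\,\|n_x\Omega\|$. For the second term, treating $|y|\le|x|/2$ and $|y|>|x|/2$ separately gives

$$
\big||x-y|^{-s}-|x|^{-s}\big|\le C|y|^\theta|x|^{-\theta}.
$$

We also have $\|\sum_xb_x^\dagger\xi_x\|^2\le N\sum_x\|\xi_x\|^2$. Finally, $\mathcal J^*\mathcal J=1+\mathcal K$ with $|\mathcal K(x,y)|\le\|n_x\Omega\|\,\|n_y\Omega\|$. Equation (S3) now yields

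$$
\|\mathcal Ru\|\le C\||x|^{-\theta}u\|,\qquad |x|^\theta\mathcal K|x|^\theta\ \text{is Hilbert–Schmidt}. \tag{S4}
$$

For a function $f$ on the line, write $f_R(x)=R^{-1/2}f(x/R)$. We restrict it to the lattice when applying $\mathcal J$. If $f\in C_c^\infty(\mathbb R\setminus\{0\})$, interpolation between $f_R$ and its second difference gives $\|\omega f_R\|\le CR^{-s}$. Hence

$$
\|A\mathcal Jf_R\|\le CR^{-s}. \tag{S5}
$$

These vectors form a Weyl sequence, so the essential spectrum of $A$ begins exactly at zero.

### Dispersion relation

The symbol of $\omega$ is $\omega(p)=c|p|^s+O(p^2)$ [1], and it is positive for $0<|p|\le\pi$. We now fix a parity and drop the subscript $\pm$. Let

$$
e_k(x)=|x|^{(s-1)/2+ik},
$$

multiplied by $\operatorname{sgn}x$ for odd parity, with $e_k(0)=0$. The Fourier transform of a power gives the standard identity

$$
c|p|^se_k=\Psi(k)|x|^{-s}e_k=\Psi(k)e_{k+is}\qquad(|\operatorname{Im}k|<\kappa),
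$$

with $\Psi$ continued analytically. Here $c|p|^s$ acts as the principal value of $\int[f(x)-f(y)]\,|x-y|^{-\alpha}dy$.

Setting $x=1$ and $y=\pm e^t$ in this integral, and expanding in powers of $e^{-|t|}$, we obtain

$$
\begin{aligned}
\Psi(k)-\Psi(0)&=\int_{\mathbb R}(1-\cos kt)\Big[\,|2\sinh\tfrac t2|^{-\alpha}\pm(2\cosh\tfrac t2)^{-\alpha}\Big]dt\\
&=\sum_{j\ge0}\frac{c_jk^2}{k^2+(\kappa+j)^2},
\end{aligned}
$$

where $0\le c_j\le C(1+j)^{s-1}$. Thus $\Psi$ increases on $k\geq0$. If $g=\Psi(\delta)$ with $\delta\ge0$, then

$$
\Psi(k)-g=(k^2-\delta^2)Q(k),\qquad Q(k)=\sum_j\frac{c_j'}{k^2+(\kappa+j)^2},\qquad 0\le c_j'\le c_j . \tag{S6}
$$

Suppose $f\in H^1(\mathbb R)$ has definite parity and $f(0)=0$, and write $f(x)=x^{(s-1)/2}F(\ln x)$ for $x>0$. Superposing the $e_k$, and using the density of functions supported away from zero, gives

$$
\langle f,c|p|^sf\rangle=2\langle F,\Psi(-i\partial_t)F\rangle,\qquad \||x|^{-s/2}f\|^2=2\|F\|^2 . \tag{S7}
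$$

Since $\Psi(0)>0$ for $s\ne1$, this contains Hardy's inequality for every order in $(0,2)$ other than one.

We also need the lattice error $r_k=he_k-(\Psi(k)-g)e_{k+is}$. In the strip $-\theta/2\le\operatorname{Im}k\le s/2$ it obeys

$$
|r_k(x)|\le C(1+|k|)^2|x|^{-\theta}|e_k(x)| . \tag{S8}
$$

Indeed, for $x\ge1$ the ratio $x^s(\omega e_k)(x)/e_k(x)$ is the Riemann sum of mesh $1/x$ for $\Psi(k)=\int_0^\infty T(y)\,dy$, where

$$
T(y)=[2-e_k(1+y)-e_k(1-y)]\,y^{-\alpha}.
$$

Up to a factor $C(1+|k|)^2$, we have $|T|+y|T'|\le y^{1-s}$ near $y=0$ and $|T|+|1-y||T'|\le|1-y|^{-1/2}$ near $y=1$. Elsewhere $T'$ is integrable. We estimate the cells touching $0$ or $1$ directly, and the others by $x^{-1}\int|T'|$. The total error is $O(x^{s-2}+x^{-1/2})=O(x^{-\eta})$, which proves Eq. (S8).

### Number of bound states

Let $\mathcal N(\varepsilon)$ count the eigenvalues of $A$ below $-\varepsilon$ with the chosen parity. We prove

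$$
\mathcal N(\varepsilon)\le\frac{\delta}{\pi s}\ln\frac1\varepsilon+C\qquad(0<\varepsilon<1), \tag{S9}
$$

where $\delta=0$ if $g\le\Psi(0)$. This includes the finiteness statement in Result 2. By the min-max principle we may impose finitely many linear conditions, provided their number does not depend on $\varepsilon$.

*From many bosons to one.* By Eq. (S4), $\mathcal J$ has closed range. Any state can therefore be written as $\Phi=\mathcal Ju+\xi$, with $u\perp\ker\mathcal J$, $\mathcal J^*\xi=0$, and $\|\Phi\|^2\ge c_0\|u\|^2$ for a fixed $c_0>0$.

The operator

$$
M=\mathcal J^*A\mathcal J-h=\mathcal Kh+\mathcal J^*\mathcal R
$$

is symmetric and satisfies $M^2\le C|x|^{-2\theta}$. Since the square root is operator monotone, $|M|\le C|x|^{-\theta}$. We impose the finitely many conditions needed for Eq. (S2). The cross term is $2\langle\xi,\mathcal Ru\rangle\ge-\Delta\|\xi\|^2-\|\mathcal Ru\|^2/\Delta$, so

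$$
\langle\Phi,(A+\varepsilon)\Phi\rangle\ge\langle u,(\omega-g|x|^{-s}-C|x|^{-\theta}+c_0\varepsilon)u\rangle .
$$

If $g<\Psi(0)$, we lower the right side further by replacing $g$ with $\Psi(0)$.

*From the lattice to the line.* Let $\tilde u$ interpolate $u$ with Fourier support in $[-\pi,\pi]$, and define $f$ by $\tilde u=(1+K|p|^\eta)f$. For a large constant $K$,

$$
\omega(p)(1+K|p|^\eta)^2\ge c|p|^s+|p|^\theta\qquad(|p|\le\pi).
$$

With $Y=\||p|^{\theta/2}f\|$, this gives $\langle u,\omega u\rangle\ge\langle f,c|p|^sf\rangle+Y^2$. Also $\|u\|\ge\|f\|$. We use the spare energy $Y^2$ to absorb the errors in the potential.

Put $f_1=\tilde u-f$ and $f_2=\tilde u'$. On the unit cell around an integer $n$ we have $u(n)=f(x)+r(x)$, with $|r|\le|f_1|+\|f_2\|_{L^2(\text{cell})}$. We require $f,f_1,f_2$ to vanish on a grid of mesh $\tau$ in $[-L-1,L+1]$ that contains zero. This has two consequences, where $\langle x\rangle=(1+x^2)^{1/2}$.

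1. Hardy's inequality of order $s-\eta$, applied to $f_1$ and $f_2$, gives $\|\langle x\rangle^{-(s-\eta)/2}r\|\le CY$.
2. The derivatives of $f,f_1,f_2$ have norm at most $CY$. On the interval, the squares of these functions are therefore at most $C\min(|x|,\tau)Y^2$.

The lattice attraction is at most $\int(g\langle x\rangle^{-s}+C\langle x\rangle^{-\theta})(f+r)^2dx$. By the first consequence, its cross term is at most $C\|\langle x\rangle^{-\theta/2}f\|^2+Y^2/2$. Its $r^2$ term is at most $C(L^{-\eta}+L\tau)Y^2$. By the second consequence, $\int_{|x|<L}|x|^{-s}f^2dx$ is an arbitrarily small multiple of $Y^2$ for small $\tau$.

Taking $L$ large and then $\tau$ small, we obtain for any prescribed constant $V_1\geq0$

$$
\langle\Phi,(A+\varepsilon)\Phi\rangle\ge\langle f,[c|p|^s+(V-g)|x|^{-s}]f\rangle,
$$

where

$$
V=\begin{cases}V_1,&|x|<L,\\ c_0\varepsilon|x|^s-C_1|x|^{-\eta},&|x|\ge L,\end{cases}
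$$

and $C_1$ does not depend on $L$.

*From the line to a differential equation.* By Eq. (S6), $(k^2+\kappa^2)Q(k)$ is nondecreasing in $k^2$. If $q_0>0$ is its value at $k=\delta$, then for all real $k$

$$
\Psi(k)-g\ge q_0\frac{k^2-\delta^2}{k^2+\kappa^2}=q_0-\frac{q_0(\delta^2+\kappa^2)}{k^2+\kappa^2}.
$$

Choose $V_1=q_0\delta^2/\kappa^2$, and take $L$ so large that $q_0+V\ge q_0/2$. By Eq. (S7), with $t=\ln x$, it remains to count the negative directions of

$$
q_0+V-q_0(\delta^2+\kappa^2)(\kappa^2-\partial_t^2)^{-1}.
$$

By the Birman–Schwinger principle, their number is the same as for

$$
-\partial_t^2-\delta^2+(\delta^2+\kappa^2)\frac{V}{q_0+V}.
$$

The potential of this operator is nonnegative outside an interval $[\ln L,t_1]$, with $t_1=s^{-1}\ln(1/\varepsilon)+O(1)$. Inside the interval it is at least $-\delta^2-Ce^{-\eta t}$.

Nonzero solutions of $y''+(\delta^2+Ce^{-\eta t})y=0$ have at most $\delta t_1/\pi+O(1)$ zeros there. For $\delta>0$, this holds because the Prüfer angle grows at a rate of at most $\delta+Ce^{-\eta t}/\delta$. For $\delta=0$, the solutions are Bessel functions of order zero with bounded argument. Neumann bracketing and Sturm oscillation theory now give Eq. (S9).

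### Universal wave function

From here on $\delta>0$. Equation (S6) shows that $Q$ has positive real part for $|\operatorname{Im}k|<\kappa$, and that $|\ln Q|\le C\ln(2+|k|)$ on closed substrips. Define

$$
I(k)=\int_0^k\ln Q(z)\,dz,\qquad \chi(k)=\frac{\pi}{2is^2}\int_{\mathbb R}\frac{I(k-is/2-y)}{\cosh^2(\pi y/s)}\,dy .
$$

Shifting the $y$ contour continues $\chi$ to $-\kappa<\operatorname{Im}k<\kappa+s$. For real $k$, integration around the strip $|\operatorname{Im}z|\le s/2$ gives

$$
\chi(k+is)-\chi(k)=-\frac{\pi}{2is^2}\oint\frac{I(k-z)}{\sinh^2(\pi z/s)}\,dz=\ln Q(k).
$$

The function $\chi$ is imaginary on $\operatorname{Im}k=s/2$, and $|\chi'|\le C\ln(2+|k|)$. Hence $e^\chi$ grows at most polynomially on closed substrips.

The profile in Result 2 is

$$
\begin{gathered}
\phi(x)=\int_{\operatorname{Im}k=s/2}m(k)e_k(x)\,dk,\\
m(k)=m_0\,s^{-2ik/s}\,\Gamma\Big(\frac{k-\delta}{is}\Big)\Gamma\Big(\frac{k+\delta}{is}\Big)e^{\chi(k)},
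\end{gathered} \tag{S10}
$$

with $m_0>0$ chosen so that $\|\phi\|_{L^2}=1$. The function $m$ has no zeros and decays exponentially along horizontal lines. Its only poles with $\operatorname{Im}k\ge-\theta/2$ are simple ones at $\pm\delta$. It satisfies

$$
m(k+is)=-(\Psi(k)-g)\,m(k),\qquad \overline{m(k)}=m(-\bar k). \tag{S11}
$$

Thus $\phi$ is real. Shifting the contour down past the poles, or up to $\operatorname{Im}k=3s/2$, gives

$$
|\phi|+|x\phi'|\le C\min\big(|x|^{(s-1)/2},|x|^{-s-1/2}\big).
$$

We need three properties of its dilates $\phi_r$.

*Overlaps.* The last bound controls the Riemann sums of $\phi_r\phi_{r'}$, and Eq. (S4) bounds the contribution of $\mathcal K$ by $O(R^{-s})$. Therefore

$$
\langle\mathcal J\phi_{rR},\mathcal J\phi_{r'R}\rangle=\langle\phi_r,\phi_{r'}\rangle_{L^2}+O(R^{-\eta}). \tag{S12}
$$

*Orthogonality.* We have $\langle\phi,\phi_\lambda\rangle_{L^2}=0$. By Parseval's formula, this overlap is proportional to the integral of $\Pi(k)\lambda^{-ik}$ along $\operatorname{Im}k=s/2$, where $\Pi(k)=m(k)m(is-k)$. Equation (S11) makes $\Pi$ even and $is$-periodic. Its residues at $\pm\delta$ are opposite, and $\lambda^{\pm i\delta}=-1$, so the integrals along $\operatorname{Im}k=\pm s/2$ are equal. By periodicity they also differ by the factor $\lambda^s\neq1$. Both therefore vanish.

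*Cancellation of short-distance errors.* Suppose finitely many real $a_j$ and positive $r_j$ satisfy $\sum_ja_jr_j^{-s/2-i\delta}=0$. Then

$$
\Big\|\sum_ja_j(R^sA+r_j^{-s})\mathcal J\phi_{r_jR}\Big\|=O(R^{-\eta/2}). \tag{S13}
$$

To prove this, insert Eq. (S10) into $A\mathcal J=\mathcal Jh+\mathcal R$. By Eq. (S11) and a contour shift, the terms $(\Psi(k)-g)e_{k+is}$ sum to $-R^{-s}\phi_R$. This leaves

$$
(A+R^{-s})\mathcal J\phi_R=\int_{\operatorname{Im}k=s/2}m(k)R^{-s/2-ik}\,(\mathcal Jr_k+\mathcal Re_k)\,dk .
$$

By Eqs. (S4) and (S8), the vector in parentheses is holomorphic, with norm $O((1+|k|)^2)$, down to $\operatorname{Im}k=-\theta/2$. Summing over $j$ inserts the factor $\sum_ja_jr_j^{-s/2-ik}$, which cancels both poles of $m$. We may then move the contour to $\operatorname{Im}k=-\theta/2$, where $|R^{-s/2-ik}|=R^{-s-\eta/2}$. This proves Eq. (S13).

### Geometric progression

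We combine Eq. (S9) with a gap inequality of the Temple–Kato type [15]. The state

$$
\Phi=\mathcal J\phi_R+\Lambda^{1/2}\mathcal J\phi_{\lambda R}
$$

meets the condition for Eq. (S13), since $1+\lambda^{-i\delta}=0$. Therefore

$$
(R^sA+q)\Phi=(q-1)\mathcal J\phi_R+(q-\Lambda^{-1})\Lambda^{1/2}\mathcal J\phi_{\lambda R}+O(R^{-\eta/2}). \tag{S14}
$$

By Eq. (S12) and orthogonality, uniformly for $0\le q\le1$,

$$
\langle\Phi,(R^sA+1)(R^sA+q)\Phi\rangle=(\Lambda-1)(q-\Lambda^{-1})+O(R^{-\eta/2}). \tag{S15}
$$

The left side is nonnegative if $R^sA$ has no spectrum of our parity in $(-1,-q)$. If there were only finitely many levels, taking $q=0$ and $R$ large would give a contradiction. So there are infinitely many.

Now take $R=R_n$ and $q=q_n=\varepsilon_{n+1}/\varepsilon_n$. Equation (S15) gives

$$
\Lambda^{n+1}\varepsilon_{n+1}\ge\Lambda^n\varepsilon_n\,\big(1-CR_n^{-\eta/2}\big).
$$

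Equation (S9) gives $\Lambda^n\varepsilon_n\le C$, and hence $\sum_nR_n^{-\eta/2}<\infty$. The sequence $\ln(\Lambda^n\varepsilon_n)$ is thus bounded above, and its decreases are summable. It converges to a finite limit, which proves Eq. (6).

Write $A_n=A/\varepsilon_n$. For large $n$, its eigenvalue $-1$ is simple, and the neighboring eigenvalues tend to $-\Lambda$ and $-1/\Lambda$. At every spectral point $E\ne-1$ we therefore have

$$
(E+q_n)^2\le C(E+1)(E+q_n).
$$

Since $q_n\to1/\Lambda$, the expression in Eq. (S15) tends to zero. The component of $(A_n+q_n)\Phi$ orthogonal to $\psi_n$ must then tend to zero. By Eq. (S14), this vector equals $(\Lambda^{-1}-1)\mathcal J\phi_{R_n}+o(1)$. This proves Eq. (7) and completes Result 2.

### Time fractals

We work with even parity, and we note that $(1-s)/2<a<1/2$. Expanding $U$ to second order gives

$$
B_L(t)=\langle\Xi,[1-\cos t(H-E_{N-1})]\Xi\rangle,\qquad \Xi=\mathcal JS^L-\sum_xS^L(x)b_x\Omega .
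$$

The two parts of $\Xi$ have different particle numbers. The second converges in norm as $L\to\infty$, by Eq. (S3). Its contribution is bounded in $t$ and drops out of Eq. (8), so we omit it.

*Uniform bounds.* Apply Eq. (S5) to $S^{L'}-S^L$ for $L\le L'\le2L$, and sum over dyadic scales. This shows that $Z=\lim_{L\to\infty}A\mathcal JS^L$ exists, with error $O(L^{1/2-a-s})$. Put

$$
Z_n=R_n^{s+a-1/2}Z,\qquad \Xi_n^L=\mathcal J(S^L)_{R_n}=R_n^{a-1/2}\mathcal JS^{LR_n}.
$$

For all $n$ and all $L>0$,

$$
\|\Xi_n^L\|\le CL^{1/2-a},\qquad \|Z_n-A_n\Xi_n^L\|\le CL^{1/2-a-s}. \tag{S16}
$$

The vector $Z$ is orthogonal to $\ker A$. Let $\sigma_n$ be $E^{-2}$ times the spectral measure of $Z_n$ for $A_n$. Then the limit $B$ exists, and

$$
\varepsilon_n^\gamma B(t/\varepsilon_n)=\int(1-\cos Et)\,d\sigma_n(E).
$$

Choosing $L=\mu^{-1/s}$ in Eq. (S16) gives

$$
\sigma_n\{\mu\le|E|\le2\mu\}\le C\mu^{-\gamma}\qquad(\mu>0). \tag{S17}
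$$

*Convergence.* Call a sequence of vectors admissible if it can be approximated, in the seminorm $\limsup_n\|\cdot\|$, by sequences $\mathcal Jf_{R_n}$, where $f$ is a finite combination of the $\phi_r$ with $r\ne\sqrt\lambda$. Inner products of admissible sequences converge, by Eq. (S12).

Such combinations are dense among even $L^2$ functions, because the Mellin transform $m$ has no zeros. Convergence of Riemann sums and compactness of $\mathcal K$ then show that $\mathcal J\phi_{\sqrt\lambda R_n}$ and $\Xi_n^L$ are admissible.

By Eq. (6), the resolvents $G_n=(A_n+\Lambda^{-1/2})^{-1}$ are uniformly bounded for large $n$. Use Eq. (S13) with scales $r,\sqrt\lambda,1$ and coefficients $1,a_1,a_2$. Suitable real $a_1,a_2$ exist because $(\sqrt\lambda)^{-i\delta}=-i$.

Now apply $G_n$. The third term tends to zero by Eq. (7), since $G_n(A_n+1)$ is uniformly bounded and annihilates $\psi_n$. We are left with

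$$
(\Lambda^{-1/2}-r^{-s})\,G_n\mathcal J\phi_{rR_n}=\mathcal J\phi_{rR_n}+a_1\mathcal J\phi_{\sqrt\lambda R_n}+o(1).
$$

Thus $G_n$ preserves admissibility. By uniform approximation with polynomials in $G_n$, so does $F(A_n)$ for every continuous $F$ of compact support. It follows that $\langle\Xi_n^L,F(A_n)\Xi_n^L\rangle$ converges.

Letting $L\to\infty$ with Eq. (S16), we find that $\sigma_n$ converges vaguely on $\mathbb R\setminus\{0\}$ to a measure $\sigma$. Since $0<\gamma<1$, Eq. (S17) controls both the low and the high frequencies. The rescaled signals therefore converge, uniformly on bounded intervals, to

$$
W(t)=\int(1-\cos Et)\,d\sigma(E).
$$

Comparing $n$ with $n+1$ gives $\sigma(\Lambda\,\cdot)=\Lambda^{-\gamma}\sigma$ and $W(\Lambda t)=\Lambda^\gamma W(t)$.

By Eqs. (6), (7) and (S16), the only mass of $\sigma$ in $(-\Lambda,-1/\Lambda)$ is an atom at $-1$, with weight $w_0=(\int|x|^{-a}\phi\,dx)^2$. By Mellin inversion the integral equals $4\pi\, m(i\kappa-ia)$, which is nonzero. Scaling fixes the other atoms on the negative axis, and Eq. (8) follows.

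*Dimension.* Equation (S17) gives

$$
|W(t+\tau)-W(t)|\le\int\min(2,|E\tau|)\,d\sigma\le C|\tau|^\gamma .
$$

The upper box dimension is therefore at most $2-\gamma$.

For the lower bound, write

$$
W(t+1)-W(t-1)=2\int\sin(Et)\sin E\,d\sigma(E),
$$

where $|\sin E|\,d\sigma$ is a finite measure. Multiply by $\sin t$ and average over intervals of growing length. By dominated convergence the averages tend to $\sigma(\{-1,1\})\sin1\ge w_0\sin1>0$. In particular, the states above threshold cannot cancel the bound state oscillations.

Rescaling by $\tau=\Lambda^{-j}$, we obtain for any fixed $t_1<t_2$ and all large $j$

$$
\int_{t_1}^{t_2}|W(t+\tau)-W(t-\tau)|\,dt\ge\tau^\gamma/C .
$$

Covering the graph therefore takes at least $\tau^{\gamma-2}/C$ boxes of side $\tau$. A geometric sequence of scales suffices to compute the box dimension, so it equals $2-\gamma$. This completes Result 3.
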